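\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact treatment of intermixing in the missing-row reconstructions of Au on Pd(110)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reconstructions of an Au film on Pd(110) are analyzed with the intermixing summed exactly and with all periodic and aperiodic sequences of (111) microfacets admitted. The lattice Hamiltonian contains arbitrary coordination-dependent nearest-neighbour interactions, a power-law attraction and an elastic term. It is proved that at any temperature the free energy is minimized within the family of symmetric $(1\times n)$ structures. For ideal mixing the whole phase diagram is obtained in closed form. It contains the characteristic coverages of $2-1/n$ monolayers, the sequence $(1\times3)\to(1\times2)\to(1\times1)$ on annealing, and a Stranski-Krastanov thickness of two monolayers. The phases are shown to survive any sufficiently weak additional interaction of finite range.
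\end{abstract}

\maketitle

The (110) faces of Au and Pt lose every second close-packed row, whereas those of Pd and Ag stay flat. The difference has been traced to the electronic structure \cite{HoB} and to the range of the interatomic forces \cite{Tod}. A $(1\times n)$ missing-row surface is an array of (111) microfacets \cite{Bin}. For a pure metal its period has been estimated from edge and elastic energies \cite{Mar,Fil}, and the stable structure has been sought with first-principles cluster expansions \cite{Che}. When two metals share the surface the problem is harder, because shape and composition must be found together.

Au on Pd(110) is a well documented example. In Low Energy Electron Diffraction (LEED) the surface is $(1\times1)$ up to a coverage $\Theta$ of one monolayer (ML), and $(1\times2)$ and $(1\times3)$ domains appear at higher coverages \cite{Smi,Kau}. Annealing restores the $(1\times1)$ pattern near 530 K for 1.5 ML. For 2 ML the mixed domains give way to $(1\times2)$ near 640 K and to $(1\times1)$ near 770 K. Later work on annealed films put the onset of $(1\times2)$ at 2 ML \cite{Kra}. Nieminen \cite{Nie} accounted qualitatively for the LEED results by comparing the local Einstein free energies \cite{LeS} of about a dozen structures with $n\le3$, using the Sutton-Chen (SC) potential \cite{Sut}. The Au distributions were prescribed. A rough estimate suggested that mixing entropy favours $(1\times1)$, and the optimization over intermixing was left open. Monte Carlo sampling has since been applied to a particular alloy surface, Au$_3$Pd(110) \cite{Kun}, and a coupling of segregation to missing rows has been measured on Pt$_{90}$Co$_{10}$(110) \cite{Pla}. I know of no exact solution of the joint problem.

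In this Letter that problem is treated exactly for a class of lattice Hamiltonians. The main tool is reflection positivity \cite{FILS}, in the form used by Giuliani, Lebowitz and Lieb for ground states and mean-field functionals \cite{GLL} and later applied to sawtooth profiles in martensites \cite{GM}. The new observation is that it applies to the full partition function of an interacting alloy if the mirrors are placed on the ridges and valleys. Such mirrors preserve all coordination numbers, so the many-body energy that drives the reconstruction may be arbitrary.

The fcc sites are labelled by integers $(x,y,h)$ of equal parity, measured along $[001]$, $[1\bar10]$ and $[110]$. In units of the nearest-neighbour distance, $r^2=x^2/2+(y^2+h^2)/4$. The rows run along $y$ and are periodic, with $M$ atoms each. A \emph{profile} is any function $H(x)$ with the parity of $x$ and with steps $\sigma_x=H(x+1)-H(x)=\pm1$. The sites with $h\le H(x)$ are occupied. A \emph{facet} of width $n$ is a maximal run of $n$ equal steps, and in the $(1\times n)$ structure all facets have width $n$. The top atom of a column $(x,y)$ has coordination $z=7$ on a ridge, $z=9$ inside a facet and $z=11$ in a valley. All other atoms have $z=12$.

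The top $D$ atoms of each column may be of either species $s$, and deeper atoms are Pd. Thus $D\ge1$ is the depth reached by diffusion. One ML is one atom per two columns. The Hamiltonian is
\begin{align}
\mathcal E={}&\sum_i e_{s_i}(z_i)+\sum_K V_K-\sum_{i<j}\frac{C_{s_is_j}}{r_{ij}^{m}}-\mu\,\mathcal N_{\rm Au}\nonumber\\
&+\frac M2\sum_{x'\ge x+2}u(x'-x)\,[H(x')-H(x)]^2 .
\label{H}
\end{align}
The site energies $e_s(z)$ are arbitrary. The clusters $K$ are the pairs, triangles and tetrahedra of nearest-neighbour atoms. Each $V_K$ is an arbitrary function of the species and coordinations in $K$, invariant under lattice translations and (001) mirrors. These two terms generalize the tight-binding Ising model of segregation \cite{Tre}. They may depend on temperature, and so can contain local vibrational free energies.

In the attraction, which is summed over periodic images, $m=7$ or $8$, as in the SC potentials of Pd and Au. The matrix $C_{ss'}$ is positive semidefinite, which allows the geometric-mean mixing rule. The chemical potential $\mu$ governs the number $\mathcal N_{\rm Au}$ of Pd atoms replaced by Au. In the last term $U\ge0$ and
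\begin{equation}
u(r)=U\Big[\frac1{(r-1)^2}-\frac2{r^2}+\frac1{(r+1)^2}\Big]
=4U\!\int_0^\infty\! e^{-\alpha r}\sinh^2\!\frac\alpha2\;\alpha\,d\alpha .
\label{u}
\end{equation}
For a periodic profile, summation by parts turns this term into $MU\sum_{x<x'}\sigma_x\sigma_{x'}/(x'-x)^2$ plus a constant per plane. This is the lattice form of Marchenko's elastic interaction between facets \cite{Mar}.

A \emph{sample} consists of facets of widths $n_1,n_2,\dots$ with total width $L$, continued on both sides by flat, pure Pd. Its free energy is $\Omega=-k_BT\ln\sum e^{-\beta\mathcal E}$, where $\beta=1/k_BT$ and the sum runs over all placements of Au in the sample. The bulk Pd energy of each atom and the surface energy of flat Pd are subtracted. Let $\omega_n(T,\mu)$ be the limit of $\Omega/ML$ for the $(1\times n)$ structure. Five results follow.

{\bf (i)} \emph{For all $T$, $\mu$ and $D$, every sample obeys}
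\begin{equation}
\Omega/M\ \ge\ \sum_k n_k\,\omega_{n_k}-B ,
\label{chess}
\end{equation}
\emph{where $B$ does not depend on the sample.} The equilibrium free energy per column is therefore $\inf_n\omega_n$. No asymmetric, compound or aperiodic profile is lower. If the infimum is approached only as $n\to\infty$, the surface forms macroscopic (111) facets.

To prove this, write $C_{ss'}=\psi_s\cdot\psi_{s'}$ with vectors $\psi_s$, and put $\psi=0$ on empty sites. The attraction then equals $\frac12\sum_{i<j}r_{ij}^{-m}|\psi_i-\psi_j|^2$, summed over all sites, plus a constant per atom of each species. That constant is absorbed in $e_s$ from now on.

Place a mirror $\theta$ on a ridge or valley plane, taken as $x=0$. Let $\zeta$ be the configuration in that plane, $\lambda$ the configuration to its left, and $\rho$ the mirror image of the configuration to its right. Replacing either side by the image of the other changes no coordination number in the part that is kept or in the mirror plane. Also, no cluster $K$ has atoms on both sides. Hence only the long-range pairs that cross the mirror couple $\lambda$ to $\rho$. Expanding their squares gives
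\begin{equation}
\mathcal E(\lambda,\zeta,\rho)=\tfrac12\mathcal E(\lambda,\zeta,\lambda)+\tfrac12\mathcal E(\rho,\zeta,\rho)+\tfrac12\|\lambda-\rho\|^2,
\label{mirror}
\end{equation}
\[
\|\lambda-\rho\|^2=\sum_{i,j\ {\rm left}}\frac{\delta\psi_i\cdot\delta\psi_j}{r_{i,\theta j}^{m}}
+M\!\sum_{x,x'<0}\!u(|x|+|x'|)\,\delta H(x)\,\delta H(x'),
\]
where $\delta\psi$ and $\delta H$ are the differences between $\lambda$ and $\rho$. The sums converge because the heights are bounded and $m>5$.

Both quadratic forms are positive semidefinite. For the second this follows from Eq.~(\ref{u}). For the first, $r^{-m}$ is a positive superposition of functions $e^{-\tau r}/r$. The Fourier transform of each of these parallel to the mirror is a positive multiple of $e^{-\alpha(|x|+|x'|)}$, with $\alpha$ depending on $\tau$ and on the wave vector. It follows that the Gaussian $\exp(-\beta\|\lambda-\rho\|^2/2)$ is a positive semidefinite kernel.

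Call a flat Pd half-space followed by zero or more facets a \emph{left piece}, and denote mirror images by a bar. Let $P$ and $Q$ be left pieces that both end on a ridge or both end in a valley. By Eq.~(\ref{mirror}), $e^{-\beta\Omega(P\bar Q)}$ is a scalar product, taken with the Gaussian kernel and summed over $\zeta$. The Cauchy-Schwarz inequality gives
\begin{equation}
\Omega(P\bar Q)\ge\tfrac12\Omega(P\bar P)+\tfrac12\Omega(Q\bar Q).
\label{CS}
\end{equation}

The iteration follows Ref.~\cite{GLL}. Let $F$ be a facet of width $n$ that can follow $P$, and set $A_k=\Omega(P(F\bar F)^k\bar P)$. Equation~(\ref{CS}) with $Q=P(F\bar F)^k$ reads $A_k-A_0\ge\frac12(A_{2k}-A_0)$. Repeated doubling yields
\[
A_1-A_0\ \ge\ \lim_{k\to\infty}\frac{A_k-A_0}{k}=2Mn\,\omega_n .
\]
The limit exists and does not depend on $P$, since the interaction across any plane is bounded uniformly in $k$. Thus adding $F$ to $P$ changes $\frac12\Omega(P\bar P)$ by at least $Mn\omega_n$. For a piece $P_0$ without facets, $P_0\bar P_0$ is a flat surface with one mixed plane, so $\Omega(P_0\bar P_0)\ge-MB$ for a constant $B$. Adding the facets of the sample one at a time, and applying Eq.~(\ref{CS}) once more at its right end, proves Eq.~(\ref{chess}).

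{\bf (ii)} \emph{Let $C_{ss'}=C$, and let the $V_K$ be arbitrary functions of the species but independent of coordination. Then no alloy gains more from a reconstruction than one of its pure components does.} Define
\[
\kappa_s=e_s(7)+e_s(11)-2e_s(9).
\]
Let $Mw_n$ be the attractive and elastic energy per facet of $(1\times n)$, relative to a flat surface of the same width. For the pure metal $s$, counting sites gives $n(\omega_n-\omega_1)=w_n-(n-1)\kappa_s/2$. The claim is that for all $T$, $\mu$ and $D$
\begin{equation}
n(\omega_n-\omega_1)\ \ge\ w_n-\tfrac12(n-1)\max_s\kappa_s .
\label{nogo}
\end{equation}

To see this, form an auxiliary model by dropping the long-range terms and raising $e_s(9)$ by $\kappa_s/2$. The site energy of a top atom is then a sum of a left and a right contribution, so Eq.~(\ref{mirror}) holds at \emph{every} plane. The proof of (i), with single steps in place of facets, gives $\omega_n^{\rm aux}\ge\omega_1^{\rm aux}=\omega_1$. Restoring the original terms adds $w_n$ per facet, and subtracts at most $\frac12\max_s\kappa_s$ for each of its $n-1$ ninefold rows. This proves Eq.~(\ref{nogo}). By (i), if neither metal reconstructs then no film does, however strong the ordering or segregation energies are.

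{\bf (iii)} For ideal mixing, $V_K=0$ and $C_{ss'}=C>0$, the model can be solved completely. Put $\delta_z=e_{\rm Pd}(z)-e_{\rm Au}(z)$. The sum over species factorizes, and the Au concentration and free energy of a site are
\[
c_z=\frac1{1+e^{-\beta(\mu+\delta_z)}},\qquad f_z=e_{\rm Au}(z)-\mu+k_BT\ln c_z .
\]
A facet has half a ridge row, half a valley row and $n-1$ ninefold rows. Up to terms independent of $n$, therefore,
\begin{equation}
\omega_n=\frac{\epsilon/2+w_n}{n},\qquad
\epsilon=f_7+f_{11}-2f_9=\kappa_{\rm Au}+k_BT\ln\frac{c_7c_{11}}{c_9^2}.
\label{eps}
\end{equation}
All effects of intermixing are contained in the edge free energy $\epsilon$. \emph{The equilibrium structure is $(1\times n)$ when}
\begin{equation}
\epsilon_{n-1}<\epsilon<\epsilon_n,\qquad \epsilon_n=2[nw_{n+1}-(n+1)w_n],\quad\epsilon_0=-\infty,
\label{stair}
\end{equation}
\emph{and none of these intervals is empty.} Indeed, $\omega_{n+1}<\omega_n$ exactly when $\epsilon>\epsilon_n$. Moreover $\epsilon_n-\epsilon_{n-1}=2n\Delta^2w_n$, where $\Delta^2w_n=w_{n+1}-2w_n+w_{n-1}$. In view of (i), it remains to calculate $w_n$ and to show that $\Delta^2w_n>0$ for $n\ge2$.

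Each pair formed by an occupied and an empty site costs $C/2r^m$. For a lattice vector $(X,Y,Z)$ with $X>0$ there are $|d-Z|/2$ such pairs per column, where $d=H(x+X)-H(x)$. Averaging over $\pm Z$ and subtracting the flat surface leaves $(|d|-|Z|)_+/2$, where $t_+=\max(t,0)$.

Let $X'$ be the distance from $X$ to the nearest multiple of $2n$. If $X'=0$ then $d=0$. Otherwise, as $x$ runs over one facet, $|d|$ equals $X'$ at $n-X'+1$ positions and $|X'-2l|$, $0<l<X'$, at the others. The sum over the facet is thus $t(n-X'+t)$ with $t=(X'-|Z|)_+/2$. In terms of $p=(X-|Z|)/2$ and $q=(X+|Z|)/2$ this equals
\[
G_n(p,q)=\sum_{k\ge0}\gamma_k(n),\qquad \gamma_k(n)=(p-kn)_+\,\big((k+1)n-q\big)_+ ,
\]
and $G_n$ is extended symmetrically to $p>q$.

For the elastic term use $r^{-2}=\int_0^\infty\alpha e^{-\alpha r}d\alpha$. Summing geometric series, the kernel $e^{-\alpha r}$ contributes $n/(e^\alpha-1)-\tanh(n\alpha/2)/[2\sinh^2(\alpha/2)]$ per facet. Altogether
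\begin{equation}
w_n=\frac C2\sum_{p,q\ge1}j(p,q)\,G_n(p,q)
+U\!\int_0^\infty\frac{n\tanh\frac\alpha2-\tanh\frac{n\alpha}2}{2\sinh^2\frac\alpha2}\,\alpha\,d\alpha .
\label{w}
\end{equation}
Here $j(p,q)=\sum_Y(R^2+Y^2/4)^{-m/2}$, with $Y$ of the same parity as $p+q$ and $R^2=(p+q)^2/2+(p-q)^2/4$.

The integral in Eq.~(\ref{w}) is convex in $n$, because $\tanh$ is concave for positive arguments. In the sum, for $p\le q$, $\Delta^2\gamma_0(n)$ equals $p$ if $q=n$ and vanishes otherwise. For $k\ge1$, $\gamma_k$ is either identically zero or the positive part of a parabola with second difference $-2k(k+1)$. Hence $\Delta^2\gamma_k(n)\ge-2k(k+1)$ where $\gamma_k(n)>0$, and $\Delta^2\gamma_k(n)\ge0$ elsewhere. This gives
\begin{equation}
\frac2C\Delta^2w_n\ge\sum_{\max(p,q)=n}\!\!\min(p,q)\,j(p,q)
-\sum_{k\ge1}2k(k+1)\!\!\sum_{kn<p,q<(k+1)n}\!\!j(p,q).
\label{conv}
\end{equation}

Every term here has $R^2\ge19/4$. Let $\phi(t)=(R^2+t^2)^{-m/2}$. Its integral is $I_mR^{1-m}$, with $I_7=16/15$ and $I_8=5\pi/16$. By the Euler-Maclaurin formula, $j$ differs from this integral by at most $\frac1{12}\int|\phi''|=\frac13\max|\phi'|<0.54R^{-m-1}$, which is less than $12\%$ of it.

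Put $R_0=\sqrt2\,n$ and $S=I_mn^2R_0^{1-m}$. The weights in the first sum of Eq.~(\ref{conv}) add up to $n^2$, and there $R\le R_0$. That sum therefore exceeds $0.88S$. In the second sum $R\ge(p+q)/\sqrt2>R_0$, so that $R^{1-m}\le R_0^{1-m}[2n/(p+q)]^6$. Bounding the sum of this decreasing function by its integral, the second sum is at most
\[
1.12\,S\sum_{k\ge1}2k(k+1)\int_k^{k+1}\!\!\int_k^{k+1}\Big(\frac2{t+t'}\Big)^6dt\,dt' .
\]
The double integral equals $\frac{16}5[(2k)^{-4}-2(2k+1)^{-4}+(2k+2)^{-4}]$ and is below $k^{-6}$. The terms $k=1$, $k=2$ and $k\ge3$ contribute less than $0.535$, $0.057$ and $0.052$. The second sum is thus below $0.73S$, and Eq.~(\ref{stair}) is proved.

{\bf (iv)} The phase diagram of the ideal film now follows from two inputs. Clean Pd is flat, $\kappa_{\rm Pd}<\epsilon_1$. A thick coherent Au film has some period $N\ge2$, that is, $\epsilon_{N-1}<\kappa_{\rm Au}<\epsilon_N$. LEED indicates $N=3$ \cite{Smi}. Multiplying out $e^{-\beta(f_7-f_9)}e^{-\beta(f_{11}-f_9)}$ in terms of $c=c_9$ gives
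\begin{align}
e^{-\beta\epsilon}={}&(1-c)^2e^{-\beta\kappa_{\rm Pd}}+c^2e^{-\beta\kappa_{\rm Au}}\nonumber\\
&+2c(1-c)\,e^{-\beta(\kappa_{\rm Pd}+\kappa_{\rm Au})/2}\cosh\frac{\beta(\delta_7-\delta_{11})}2 .
\label{quad}
\end{align}
Since $\cosh\ge1$, we have $\epsilon\le\kappa_{\rm Au}$, and periods above $N$ never occur. For $n<N$ the condition $\epsilon=\epsilon_n$ is a quadratic equation in $c$ that changes sign between $0$ and $1$. It has exactly one root there, and the root is simple. This root fixes the phase boundary $\mu_n(T)$, and $\mu_1<\dots<\mu_{N-1}$. The coverage of the $(1\times n)$ phase is
\begin{equation}
\Theta_n(\mu)=\frac{c_7+c_{11}+2(n-1)c_9}{n}+2(D-1)c_{12}.
\label{cov}
\end{equation}
At a boundary, $n(n+1)(\Theta_{n+1}-\Theta_n)=2c_9-c_7-c_{11}=\partial\epsilon/\partial\mu>0$.

The free energy at fixed coverage is the Legendre transform of $\min_n\omega_n$. \emph{The film is therefore pure $(1\times n)$ for $\Theta_n(\mu_{n-1})\le\Theta\le\Theta_n(\mu_n)$, with $\mu_0=-\infty$ and $\mu_N=\infty$. Between two such intervals, domains of the two neighbouring periods coexist.} At every temperature the period rises with coverage through $1,2,\dots,N$.

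The boundaries $\mu_n$ do not depend on $D$, whereas $\Theta_n$ increases with $D$. At fixed $T$ and $\Theta$, deeper diffusion can thus only shorten the period. It has removed the reconstruction once $\Theta_1(\mu_1)\ge\Theta$. This fits the fact that the observed reverse transitions all lie above 500 K, where Au begins to dissolve in the substrate \cite{Smi}.

For the temperature dependence at fixed $D$, take the energy parameters to be constant and let Au prefer low coordination, $\delta_7>\delta_9>\delta_{11}>\delta_{12}$. As $T\to0$,
\[
\epsilon\to\kappa_{\rm Pd}-(\mu+\delta_7)_++2(\mu+\delta_9)_+-(\mu+\delta_{11})_+ .
\]
Hence $\mu_n\to-\delta_{11}-g_n$ with $g_n=\kappa_{\rm Au}-\epsilon_n$. This limit lies between $-\delta_9$ and $-\delta_{11}$, where $c_7=c_9=1$ and $c_{11}=c_{12}=0$. Equation~(\ref{cov}) becomes
\begin{equation}
\Theta_n=2-1/n ,
\label{magic}
\end{equation}
whatever the values of the energies. For $N=3$ the film is $(1\times1)$ up to 1 ML and becomes entirely $(1\times2)$ at $3/2$ ML. It is a mixture of $(1\times2)$ and $(1\times3)$ up to $5/3$ ML, and $(1\times3)$ beyond.

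On a boundary, Eq.~(\ref{eps}) gives $c_{11}=e^{-\beta g_n}c_9^2/c_7$, and so $1-c_9\sim e^{-\beta(\delta_9-\delta_{11}-g_n)}$ at low $T$. If $2g_n<\delta_9-\delta_{11}$, the leading effect of heating is thus to move Au into the valleys. The two edges of the coexistence interval then rise by $e^{-\beta g_n}/n$ and $e^{-\beta g_n}/(n+1)$.

As $\beta\to0$ all $c_z$ become equal, and Eq.~(\ref{quad}) gives $\Theta_1(\mu_1)\to\Theta_*$, where
\[
\Theta_*=2D\,\frac{\epsilon_1-\kappa_{\rm Pd}}{\kappa_{\rm Au}-\kappa_{\rm Pd}} .
\]
The boundaries are continuous and strictly ordered at all $T>0$. Consequently \emph{any film with $2-1/N<\Theta<\Theta_*$ goes from $(1\times N)$ to $(1\times1)$ on heating, and visits every intermediate phase and mixture, the first visits occurring in descending order.} For $N=3$ this includes the sequence from mixed domains through $(1\times2)$ to $(1\times1)$ seen at 2 ML.

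To indicate the scale, choose the illustrative values $\delta_z-\delta_{12}=0.30$, $0.22$ and $0.08$ eV for $z=7$, $9$ and $11$, and $g_1=0.04$ eV. The quadratic then gives $\Theta_1(\mu_1)\approx1.35+0.18(D-1)$ at 530 K and $1.38+0.36(D-1)$ at 770 K. With these values, $D=2$ and $D=3$ suffice to flatten films of 1.5 and 2 ML at the observed temperatures.

The growth mode has a similar explanation. Every profile has exactly one undercoordinated atom per column. At $T=0$ and $-\delta_{11}<\mu<-\delta_{12}$, precisely these atoms are Au, so $\Theta=2$ for any $n$. If the chemical potential of relaxed Au islands lies in this interval, further Au goes to the islands. The Stranski-Krastanov thickness is then exactly 2 ML. For $n=3$ the layer concentrations are $(1,1,\frac23,\frac13)$, the better of the two candidates tried in Ref.~\cite{Nie}.

{\bf (v)} \emph{The phases of the ideal film survive weak additional interactions, whether or not these are reflection positive.} Fix $T>0$ and $\mu$ inside one interval of Eq.~(\ref{stair}), so that $\Gamma=\min_{k\ne n}(\omega_k-\omega_n)>0$. Add a term $\sum_i\varphi_i$, where $\varphi_i$ is any translation-invariant function of the occupations and species within a fixed distance of atom $i$. Let it vanish in bulk Pd and obey $|\varphi_i|\le\eta$. Examples are an Au-Pd ordering energy and a nonlinear dependence of the embedding energy on the neighbouring species. The change in $\Omega$ is $\int_0^1dt\sum_i\langle\varphi_i\rangle_t$, where the average is taken with the perturbation multiplied by $t$.

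The species are independent at $t=0$. For small $\beta\eta$ and any profile, the largest changes that the other sites can cause in the conditional distribution at one site therefore sum to less than one. Under this condition, Dobrushin's comparison theorem \cite{Geo} states that alterations beyond a distance $\ell$ affect a local average only by an amount exponentially small in $\ell$.

Each maximal run of facets of width $n$ thus contributes its periodic value, up to $O(\eta M)$. Each of the $L'$ planes in facets of other widths contributes $O(\eta M)$. There are at most $L'+1$ runs. With Eq.~(\ref{chess}), the perturbed free energies obey
\[
\Omega'/M\ \ge\ L\,\omega_n'+(\Gamma-b\eta)L'-B',
\]
where $b$ and $B'$ do not depend on the sample. For sufficiently small $\eta$, the $(1\times n)$ structure remains optimal among all profiles.

The main restriction of the model is that the rows are straight, as they are in Ref.~\cite{Nie}. Kinks are excluded, and with them the deconstruction and roughening transitions \cite{San} that may compete with intermixing at high temperature. Relaxations and vibrations enter only through the parameters of Eq.~(\ref{H}). I have not shown that the remainder of the relaxed SC free energy is small enough for (v) to apply, so the transition temperatures are not predicted from a potential. The oscillating concentration profile of Ref.~\cite{Kau} suggests an ordering energy, which (i) and (ii) allow at any strength but the closed-form solution omits. Finally, the $(1\times1)$ pattern seen below 310 K at 1.5 and 2 ML is not an equilibrium state here. This is consistent with the description of the changes as thermally activated \cite{Smi}.

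Within these limits, the joint optimization of shape and intermixing reduces exactly to the choice of one integer. For ideal mixing that integer is fixed by Eqs.~(\ref{eps}) and (\ref{stair}). These also offer an experimental test: wherever $(1\times n)$ and $(1\times(n+1))$ domains coexist, the site concentrations should satisfy $c_7c_{11}/c_9^2=e^{-g_n/k_BT}$, independently of the coverage and of the diffusion depth.

\end{document}
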